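# Non-Cooperative Rational Synthesis for Quantitative Reachability: Ackermann-Complete for Nash, Undecidable for Pareto

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games on graphs with nonnegative weights in which every player wants to reach a target as cheaply as possible. A system commits to a strategy and must meet a cost threshold against every rational response of its environment. Bruyère, Grandmont, and Raskin left the decidability of this synthesis problem open, both for Nash equilibria and for Pareto-optimal responses. We answer both questions. For Nash equilibria, the problem is decidable and Ackermann-complete. With a fixed number $t$ of environment players, it is NP-complete for $t=1$, EXPTIME-complete for $t=2$, and complete for the fast-growing class $\mathbf F_t$ for every $t\ge3$. For Pareto-optimal responses, it is undecidable, already with three environment objectives.

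## 1 Introduction

A reactive system often runs among agents whose programs are unknown but whose goals are known. Treating these agents as hostile can make a reasonable specification unrealizable. *Rational synthesis* [12, 15] asks instead for a system that is correct when the agents act in their own interest. In the *non-cooperative* version, the system has no say in which rational response is played, so it must be correct against all of them.

Bruyère, Grandmont, and Raskin [6] studied rational verification and synthesis for *quantitative reachability* objectives. They modeled rationality either by Nash equilibria (NE) or by Pareto-optimality (PO). They classified verification and cooperative synthesis, but left the decidability of non-cooperative synthesis open in both models. This paper settles these two cases.

**Table 1.** Non-cooperative synthesis with nonnegative weights. Here $t$ counts the players (NE) or the objectives (PO) of the environment.

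| Environment | Previously known | This paper |
|---|---|---|
| NE, $t=1$ | in EXPTIME [6] (see also Remark 16) | NP-complete |
| NE, $t=2$ | EXPTIME-hard [6], decidability open | EXPTIME-complete |
| NE, fixed $t\ge3$ | EXPTIME-hard [6], decidability open | $\mathbf F_t$-complete |
| NE, arbitrary $t$ | EXPTIME-hard [6], decidability open | Ackermann-complete |
| PO | NEXPTIME-hard [3], decidability open | undecidable, already for $t=3$ |

**Technical Contributions.** For NE rationality, the obstacle identified in [6] is that unbounded costs must be compared across different subtrees of the strategy being synthesized. We exploit the fact that these comparisons go in one direction only. At a vertex of an environment player, his best subtree imposes a deadline on the other subtrees, and no deadline flows back. The best subtree can therefore be shortened first, and the others afterwards, with one more player whose relevant costs are bounded. An induction on the players then bounds all numbers that a solution must remember.

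The induction climbs one level of the Ackermann hierarchy per player. We show that this is unavoidable by building arenas that compute the Ackermann functions and their inverses.

For one environment player, we lower the upper bound from EXPTIME to NP. This case is stated to be PSPACE-hard in [6], but the reduction given there is incorrect. Remark 16 gives a counterexample.

For PO rationality, comparisons between subtrees can be cyclic, and we use this to encode periodic runs of counter machines. Undecidability was previously known only with negative weights [6].

**Related Work.** For qualitative reachability, non-cooperative synthesis is PSPACE-complete under NE rationality [10] and NEXPTIME-complete under PO rationality [8]. The latter result extends to a single weight function shared by all objectives [3]. More recent work treats subgame perfect equilibria with ω-regular objectives [7], and proves undecidability for NEs under arbitrary ω-automatic preferences [5]. Neither result decides the problems considered here.

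Several of our tools come from earlier work.

- The description of NE outcomes by zero-sum values is classical, see [2, 4].
- The game of Section 5.4 builds on the idea of [10], also used in [6], of letting the synthesizer announce winning strategies for the environment players. In our game she announces numbers as well, and the main task is to bound them.
- Pairing a weak computer for a fast-growing function with one for its inverse is the method of Urquhart [20] and Schnoebelen [19].
- Checking a computation table backwards in a game goes back to [9], and is used for countdown games in [13].
- Section 4 uses periodic configurations [1], and a minimality argument familiar from lossy counter machines [16].
- Appendix A refines the witnesses of [6, 11].

**Structure of the Paper.** Section 2 fixes notation, and Section 3 states the problems and results. Section 4 deals with PO rationality and Section 5 with NE rationality. Section 6 lists remaining questions. One-player environments are treated in Appendix A.

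## 2 Background

**Arenas and Reachability Games.** An *arena* is a finite directed graph $(V,E)$ without dead ends, with an initial vertex $v_0$ and a partition $V_0,\dots,V_t$ of $V$ among players $0,\dots,t$. *Plays* are infinite paths and *histories* are nonempty finite paths. For a play $\pi=\pi_0\pi_1\cdots$, we write $\pi_{\le n}$ and $\pi_{\ge n}$ for its prefix ending in $\pi_n$ and its suffix starting in $\pi_n$.

A *reachability game* gives each player $i$ a weight function $w_i:E\to\mathbb N$, extended additively to histories, and a target set $T_i\subseteq V$. The number $\mathsf{cost}_i(\pi)$ is the $w_i$-weight of $\pi$ up to its first visit to $T_i$, or $\infty$ if there is no such visit. Numbers are written in binary, and $W\ge1$ bounds all weights. Our constructions use parallel edges, which can be removed by subdivision.

We assume that each $T_i$ is closed under successors and that $w_i$ vanishes on edges starting in $T_i$. This is achieved by recording the visited targets in the vertices, which multiplies $|V|$ by at most $2^{t+1}$. Then
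$$\mathsf{cost}_i(\pi)=w_i(\pi_{\le n})+\mathsf{cost}_i(\pi_{\ge n})\quad\text{for all } n.$$

**Strategies.** A strategy of player $i$ from $v$ assigns a successor to each history from $v$ that ends in $V_i$. Unless another player is named, *strategy* means strategy of player 0. If a history $h$ is consistent with $\sigma$, then $\sigma|h$ is the residual strategy from the last vertex of $h$. For $\sigma$ from $v$, a successor $u$ of $v$ is *allowed* if $v\notin V_0$ or $u=\sigma(v)$. We then write $\sigma_u$ for $\sigma|vu$.

**Fast-Growing Classes.** Let
$$A_1(x)=2x,\qquad A_{k+1}(0)=1,\qquad A_{k+1}(x+1)=A_k(A_{k+1}(x)),$$
and put $A_k(\infty)=\infty$ and $A_\omega(x)=A_{x+1}(x)$. The number $A_k(x)$ is nondecreasing in $k$ and $x$. It is at least $2x$, and at least $2^x$ if $k\ge2$.

For $3\le k\le\omega$, the class $\mathbf F_k$ consists of the problems decidable in time $A_k(p(n))$ for some $p$ in the class $\mathscr F_{<k}$ of the extended Grzegorczyk hierarchy. Hardness refers to reductions in $\mathscr F_{<k}$ [18, Sections 2 and 4.1]. The class $\mathscr F_{<3}$ consists of the elementary functions, and $\mathscr F_{<\omega}$ of the primitive recursive ones. The classes $\mathbf F_3$ and $\mathbf F_\omega$ are called Tower and Ackermann.

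## 3 Studied Problems

Player 0 is the *system* and players $1,\dots,t$ are the *followers*. Fix a strategy $\sigma$.

**Nash Equilibria.** A *$\sigma$-fixed NE* is a tuple of follower strategies such that, with $\sigma$ fixed, no follower can lower his cost by changing only his own strategy. We write $\mathsf{NE}(\sigma)$ for the set of outcomes of these equilibria.

**Pareto-Optimality.** In this model, a single environment player owns $V\setminus V_0$ and evaluates plays by the tuple $(\mathsf{cost}_1,\dots,\mathsf{cost}_t)$. A play consistent with $\sigma$ is *$\sigma$-fixed PO* if its tuple is componentwise minimal among the plays consistent with $\sigma$.

**Problem 1** ([6]). The input is a reachability game and a threshold $c\in\mathbb N$.

- *Non-Cooperative Nash Synthesis* (NCNS): is there a strategy $\sigma$ from $v_0$ such that $\mathsf{cost}_0(\pi)\le c$ for all $\pi\in\mathsf{NE}(\sigma)$?
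- *Non-Cooperative Pareto Synthesis* (NCPS): is there a strategy $\sigma$ from $v_0$ such that $\mathsf{cost}_0(\pi)\le c$ for all $\sigma$-fixed PO plays $\pi$?

Such a strategy is a *solution*. An instance is *terminal* if it has two sinks $\top,\bot$ with $T_0=\{\top\}$ and $T_1=\dots=T_t=\{\top,\bot\}$, and if $w_0=0$ and $c=0$. In a terminal instance, a strategy is a solution exactly when all rational responses reach $\top$.

**Example 2.** Consider a terminal instance with two followers. Follower 1 either moves to $\top$ at cost $x$, or moves for free to a vertex of player 0. This vertex has a loop with $(w_1,w_2)=(1,2)$ and a free edge to $\bot$. A solution to NCNS must loop more than $x$ times. Follower 2, who does not control the first move, then cannot guarantee a cost below $2x+2$. Thus deterring one follower can inflate the cost that another can guarantee.

**Main Results.**

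**Theorem 3.** *NCPS is undecidable for every fixed $t\ge3$, even for terminal instances with weights in $\{0,1\}$.*

**Theorem 4.** *NCNS is decidable, and a finite-memory solution can be computed whenever a solution exists. The problem is*

- *(a) NP-complete for $t=1$;*
- *(b) EXPTIME-complete for $t=2$;*
- *(c) $\mathbf F_t$-complete for every fixed $t\ge3$;*
- *(d) Ackermann-complete when $t$ is part of the input.*

*The lower bounds in (c) and (d) hold for terminal instances with weights in $\{0,1\}$.*

The lower bound in (b) is proved in [6, Section 5]. Everything else is proved below.

## 4 Pareto-Optimality

A *two-counter machine* has a finite state set $Q$ and rules $(q,\varepsilon_1,\varepsilon_2)\mapsto(q',d_1,d_2)$, at most one for each left-hand side. The bit $\varepsilon_j$ tells whether counter $j$ is positive. The number $d_j\in\{-1,0,1\}$ is added to that counter, and $d_j\ge0$ if $\varepsilon_j=0$. A configuration is *periodic* if the machine returns to it after a positive number of steps. The next lemma is known [1], and we recall an argument for this exact model.

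**Lemma 5.** *It is undecidable whether a two-counter machine has a periodic configuration.*

*Proof.* Given a machine $M$ with counters $a,b$, build $M'$ with two more counters $r,s$. Before each simulated step of $M$, it moves one unit from $r$ to $s$, stopping if $r=0$. When $M$ halts, $M'$ empties $a$ and $b$, moves $s$ back into $r$, and restarts $M$. If $M$ halts from empty counters, then $M'$ has a periodic configuration. Otherwise all runs of $M'$, from any configuration, are finite, because $r$ is exhausted after at most one restart.

Now apply Minsky's simulation [17]. It stores $2^a3^b5^r7^sm$, with $m$ coprime to $210$, in one counter and uses a second counter as scratch space. Its routines terminate from any configuration and leave the scratch counter empty. Let the machine stop if the first counter is zero between two routines. Every positive integer has the above form, and a complete routine preserves $m$. Hence both properties of $M'$ carry over. ∎

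*Proof of Theorem 3.* It suffices to treat $t=3$, since further objectives can be given zero weights. Take a two-counter machine with $Q=\{0,\dots,n-1\}$ and at least one rule.

We add a slack counter. A *state vector* is a tuple $s=(q,x,y,z)\in Q\times\mathbb N^3$ such that a rule applies to $(q,x,y)$. For this rule, put
$$\mathsf{next}(s)=(q',\,x+d_1,\,y+d_2,\,z-d_1-d_2).$$
On $Q\times\mathbb Z^3$, define the injective map
$$\mathsf{enc}(q,x,y,z)=2\big(n(x+1)+q,\ n(y+1),\ n(z+3)-q\big).$$
Its coordinates sum to $2n(x+y+z+5)$. We call this number the *mass*. It is preserved by $\mathsf{next}$.

We build a terminal instance in which unspecified weights are zero.

1. The environment owns $v_0$. It may loop there or move to a vertex of player 0.
2. Player 0 picks a rule $(q,\varepsilon_1,\varepsilon_2)\mapsto(q',d_1,d_2)$ by an edge of weight $2n(\varepsilon_1,\varepsilon_2,0)$. This edge leads to a vertex of his with loops of weights $2n(\varepsilon_1,0,0)$, $2n(0,\varepsilon_2,0)$ and $2n(0,0,1)$, and with one exit edge.
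3. After the exit, the environment moves either to $\top$ with weight $\mathsf{enc}(q,0,0,0)$, or to $\bot$ with weight $\mathsf{enc}(q',d_1,d_2,-d_1-d_2)+(1,1,1)$.

All weights are nonnegative, and subdividing edges brings them into $\{0,1\}$.

For each number $j$ of initial loops, a strategy either stays forever in step 2 or selects an arbitrary state vector $s_j$. In the second case there are two continuations. One reaches $\top$ with cost $\mathsf{enc}(s_j)$, and the other reaches $\bot$ with cost $\mathsf{enc}(\mathsf{next}(s_j))+(1,1,1)$. Plays that reach no sink cost $(\infty,\infty,\infty)$.

Suppose that the machine has a periodic configuration. Choosing $x+y+z$ constant and large enough turns its orbit into a finite set of state vectors closed under $\mathsf{next}$. Let $(s_j)_{j\in\mathbb N}$ enumerate this set, with repetitions. Every play that misses $\top$ is then strictly dominated by one that reaches $\top$. Hence this strategy is a solution.

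Conversely, consider a solution, and let $X$ be the set of state vectors that it selects. The order on $(\mathbb N\cup\{\infty\})^3$ is well-founded, so every consistent play is weakly dominated by a PO play, which reaches $\top$. In particular, $X\ne\emptyset$. Let $s\in X$ have minimal mass. Some $s'\in X$ satisfies
$$\mathsf{enc}(s')\le\mathsf{enc}(\mathsf{next}(s))+(1,1,1).$$
As encodings have even coordinates, $\mathsf{enc}(s')\le\mathsf{enc}(\mathsf{next}(s))$. Minimality of the mass forces equality, so $s'=\mathsf{next}(s)$. The finitely many elements of $X$ of minimal mass are therefore closed under $\mathsf{next}$. This yields a periodic configuration. ∎

## 5 Nash Equilibria

### 5.1 Values

For a strategy $\sigma$ from $v$ and a follower $i$, let $\mathsf{Val}_i(\sigma)$ be the least $x\in\mathbb N$ such that $i$ can ensure $\mathsf{cost}_i\le x$ against $\sigma$, whatever the other followers do. Put $\mathsf{Val}_i(\sigma)=\infty$ if there is no such $x$. With $u$ ranging over the allowed successors,
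$$
\mathsf{Val}_i(\sigma)=\begin{cases}\min_u\big(w_i(v,u)+\mathsf{Val}_i(\sigma_u)\big)&\text{if }v\in V_i,\\ \max_u\big(w_i(v,u)+\mathsf{Val}_i(\sigma_u)\big)&\text{otherwise.}\end{cases}\tag{1}
$$

If the value is finite, let $r_i(\sigma)$ be the least number of steps within which $i$ can force a visit to $T_i$ at cost at most $\mathsf{Val}_i(\sigma)$. This number is finite by König's lemma.

We fix a *canonical successor* for each $\sigma$. If $v\in V_0$, it is $\sigma(v)$. If $v\in V_i\setminus T_i$ for a follower $i$ of finite value, it is the first move of a strategy of $i$ that witnesses $r_i(\sigma)$. Otherwise it is arbitrary. At a follower's vertex, it always attains the minimum in (1).

**Lemma 6.** *Let $\sigma$ be a strategy from $v\in V_p$, and let $\pi$ be a play consistent with $\sigma$.*

- *(a) If follower $i$ always takes the canonical successor of the current residual strategy along $\pi$, then $\mathsf{cost}_i(\pi)\le\mathsf{Val}_i(\sigma)$.*
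- *(b) We have $\pi\in\mathsf{NE}(\sigma)$ iff $\mathsf{cost}_i(\pi_{\ge n})\le\mathsf{Val}_i(\sigma|\pi_{\le n})$ for all followers $i$ and all $n$. It suffices to check this when $\pi_n\in V_i$.*
- *(c) The set $\mathsf{NE}(\sigma)$ is nonempty. Moreover, $\pi\in\mathsf{NE}(\sigma)$ iff $\pi_{\ge1}\in\mathsf{NE}(\sigma_{\pi_1})$ and, when $p\ne0$, $\mathsf{cost}_p(\pi)\le\mathsf{Val}_p(\sigma)$.*

*Proof.* (a) Assume that the value is finite. By (1), the quantity $w_i(\pi_{\le n})+\mathsf{Val}_i(\sigma|\pi_{\le n})$ never increases. Outside $T_i$, the pair $(\mathsf{Val}_i,r_i)$ decreases lexicographically at each step. Hence $T_i$ is reached within the stated cost.

(b) If an inequality fails, then $i$ profits by following $\pi$ up to $\pi_n$ and playing optimally afterwards.

Conversely, assume the inequalities for $\pi_n\in V_i$. Let all followers follow $\pi$. If $i$ is the first to deviate, say at $\pi_n$, let the others always choose a successor that attains the maximum in (1) for $i$. From $\pi_n$ on, the accumulated weight plus the residual value of $i$ never decreases, and the value is $0$ on $T_i$. So $i$ pays at least $\mathsf{Val}_i(\sigma|\pi_{\le n})$ from $\pi_n$ and gains nothing.

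(c) By (a) and (b), the play that always takes canonical successors lies in $\mathsf{NE}(\sigma)$. The equivalence follows from (b). ∎

### 5.2 Contracts

A contract describes what the rest of a solution requires from one of its subtrees.

**Definition 7.** A *contract* is a triple $q=(v,y,S)$. It consists of a vertex $v$, a vector $y=(y_0,\dots,y_t)$ over $\{-1\}\cup\mathbb N\cup\{\infty\}$ with $y_0<\infty$, and a set $S$ of followers $i$ with $y_i<\infty$. We call $y_0$ the *budget* and $y_1,\dots,y_t$ the *deadlines*. A strategy $\sigma$ from $v$ *fulfills* $q$ if:

- (C1) every $\pi\in\mathsf{NE}(\sigma)$ with $\mathsf{cost}_i(\pi)\le y_i$ for all followers $i$ satisfies $\mathsf{cost}_0(\pi)\le y_0$;
- (C2) $\mathsf{Val}_i(\sigma)\le y_i$ for all $i\in S$.

The solutions are exactly the strategies that fulfill $q_0=(v_0,(c,\infty,\dots,\infty),\emptyset)$. We use two operations on a contract $q=(v,y,S)$ with $v\in V_p$.

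- **Promise.** For a follower $i$ and a natural number $x<y_i$, the contract $q[i\leftarrow x]$ is obtained by setting $y_i=x$ and adding $i$ to $S$.
- **Move.** Fix a successor $u^*$ of $v$, called the *proposal*. The *options* are $u^*$ alone if $p=0$, and all successors of $v$ otherwise. For an option $u$, let $q_u=(u,y',S')$, where $y'_j=\max(-1,\,y_j-w_j(v,u))$. Here $S'=S$ if $u=u^*$, and $S'=S\setminus\{p\}$ otherwise.

Given a strategy $\tau_u$ from each option $u$, their *gluing* is the strategy from $v$ that moves to $u^*$ if $p=0$, and continues as $\tau_u$ after a move to $u$.

**Lemma 8.**

- *(a) A strategy $\sigma$ fulfills $q[i\leftarrow x]$ iff it fulfills $q$ and $\mathsf{Val}_i(\sigma)\le x$.*
- *(b) If $\tau_u$ fulfills $q_u$ for every option $u$, then the gluing fulfills $q$.*
- *(c) Suppose that $\sigma$ fulfills $q$ and that the proposal $u^*$ is its canonical successor. Let $u$ be an option. If $u=u^*$, or if $p\neq0$ and $y_p\le\mathsf{Val}_p(\sigma)$, then $\sigma_u$ fulfills $q_u$.*

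*Proof.* (a) Both sides imply $\mathsf{Val}_i(\sigma)\le x$. Then all plays of $\mathsf{NE}(\sigma)$ have $\mathsf{cost}_i\le x$ by Lemma 6(b), so the two versions of (C1) agree.

For the other two items, note that every $z\in\mathbb N\cup\{\infty\}$ satisfies $z\le y'_j$ iff $w_j(v,u)+z\le y_j$.

(b) Condition (C1) follows from Lemma 6(c). Condition (C2) follows from (1), using the option $u^*$ for the owner $p$ and all options for the other members of $S$.

(c) For $i\in S'$, we have $w_i(v,u)+\mathsf{Val}_i(\sigma_u)\le\mathsf{Val}_i(\sigma)\le y_i$, which gives (C2).

Let $\pi\in\mathsf{NE}(\sigma_u)$ meet the deadlines of $q_u$. Then $v\pi$ meets those of $q$. If $p\ne0$, we also have $\mathsf{cost}_p(v\pi)\le\mathsf{Val}_p(\sigma)$. For $u=u^*$ this follows from $\mathsf{cost}_p(\pi)\le\mathsf{Val}_p(\sigma_u)$, and otherwise from $y_p\le\mathsf{Val}_p(\sigma)$. Thus $v\pi\in\mathsf{NE}(\sigma)$, and (C1) for $\sigma$ gives $\mathsf{cost}_0(\pi)\le y'_0$. ∎

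### 5.3 Bounding the Values

Put $B_0(Y)=Y$. For $1\le k\le t$, put
$$\ell_k(Y)=|V|\,2^t\,(Y+2)^{t-k},\qquad g_k(b)=W+B_{k-1}(W+b),\qquad B_k(Y)=g_k^{\ell_k(Y)}(Y),$$
where exponents on functions denote iteration. Each $B_k$ is nondecreasing and satisfies $B_k(Y)\ge Y$.

Suppose that $\sigma$ fulfills $q$, and let $I$ be the set of followers with an infinite deadline in $q$. A *$b$-compression of $\sigma$ for $q$* is a strategy $\tau$ that fulfills $q$ and satisfies
$$\mathsf{Val}_i(\tau)\le\min(\mathsf{Val}_i(\sigma),\,b)\quad\text{for every }i\in I\text{ with }\mathsf{Val}_i(\sigma)<\infty.$$
The next lemma is the key to decidability.

**Lemma 9.** *Suppose that $\sigma$ fulfills $q$, that exactly $k$ deadlines of $q$ are infinite, and that the other deadlines are at most $Y\in\mathbb N$. Then $\sigma$ has a $B_k(Y)$-compression for $q$.*

*Proof.* We use induction on $k$. For $k=0$, take $\sigma$ itself. Let $k\ge1$, and let $I$ be as above.

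*A finite tree.* We build a tree labeled by pairs $(\rho,r)$, where $\rho$ fulfills the contract $r$. In each label, the deadlines are infinite on $I$ and at most $Y$ elsewhere. The root is $(\sigma,q)$.

Consider a node $(\rho,r)$ with $r=(v,y,S)$ and $v\in V_p$. It is a leaf if $v\in T_i$ for every $i\in I$ with $\mathsf{Val}_i(\rho)<\infty$. Otherwise it is an inner node. We then take the canonical successor $u^*$ of $\rho$ as the proposal, and put $x=\mathsf{Val}_p(\rho)$ if $p\ne0$.

- If $p\in I$ and $x<\infty$, the node is *critical*. Its only child is $(\rho_{u^*},r_{u^*})$.
- Otherwise, let $\bar r=r[p\leftarrow x]$ if $p\ne0$ and $x<y_p$, and let $\bar r=r$ in the remaining cases. The children are the pairs $(\rho_u,\bar r_u)$ for all options $u$.

By Lemma 8(a,c), the children have the required properties.

For $i\in I$, the value of $i$ never increases along a branch. Once it is finite, $i$ takes only canonical successors. By Lemma 6(a), on an infinite branch each $i\in I$ would either keep an infinite value or eventually stay in $T_i$. Such a branch would contain a leaf. Hence the tree is finite, by König's lemma.

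*Induction on types.* The *type* of a node is its contract with the budget erased. There are at most $\ell_k(Y)$ types. Put $b_m=g_k^m(Y)$. It suffices to prove the following claim by induction on $m$.

> If the inner nodes of the subtree rooted at $(\rho,r)$ have at most $m$ types, then $\rho$ has a $b_m$-compression for $r$.

At a leaf, $\rho$ itself works, since the values to be bounded are $0$. This covers $m=0$.

Let $(\rho,r)$ be an inner node, and let $(\rho',r')$ be a deepest inner node of the same type in its subtree. The budget of $r'$ is at most that of $r$, and $\mathsf{Val}_i(\rho')\le\mathsf{Val}_i(\rho)$ for $i\in I$. So a $b_m$-compression of $\rho'$ for $r'$ is also one of $\rho$ for $r$. We may therefore assume that no inner node strictly below $(\rho,r)$ has its type. By induction on $m$, each child then has a $b_{m-1}$-compression $\tau_u$.

If the node is not critical, let $\tau$ be the gluing of these strategies. It fulfills $\bar r$, and hence $r$, by Lemma 8(a,b).

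If the node is critical, only $\tau_{u^*}$ has been defined. Put
$$x'=w_p(v,u^*)+\mathsf{Val}_p(\tau_{u^*})\le\min(x,\,W+b_{m-1}),\qquad \bar r=r[p\leftarrow x'].$$
Since $\bar r_{u^*}=r_{u^*}[p\leftarrow\mathsf{Val}_p(\tau_{u^*})]$, the strategy $\tau_{u^*}$ fulfills $\bar r_{u^*}$.

Now let $u\ne u^*$ be an option. By Lemma 8(a,c), $\rho_u$ fulfills $(r[p\leftarrow x])_u$. It also fulfills $\bar r_u$, because lowering the deadline of a follower outside the set $S$ only weakens a contract. The contract $\bar r_u$ has $k-1$ infinite deadlines, and its other deadlines are at most $W+b_{m-1}$. By induction on $k$, the strategy $\rho_u$ has a $B_{k-1}(W+b_{m-1})$-compression $\tau_u$ for $\bar r_u$. The gluing $\tau$ again fulfills $\bar r$, and hence $r$.

It remains to bound the values in both cases. Let $i\in I$ with $\mathsf{Val}_i(\rho)<\infty$. If $i=p$, the node is critical and $\mathsf{Val}_p(\tau)\le x'\le\min(x,b_m)$. If $i\ne p$, then $\mathsf{Val}_i(\rho_u)$ is finite for every option $u$. Therefore
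$$\mathsf{Val}_i(\tau_u)\le\min\big(\mathsf{Val}_i(\rho_u),\,B_{k-1}(W+b_{m-1})\big),$$
and (1) gives $\mathsf{Val}_i(\tau)\le\min(\mathsf{Val}_i(\rho),b_m)$. ∎

### 5.4 Upper Bounds

Let $B=B_1(B_2(\cdots B_t(0)\cdots))$. The *contract game* is a zero-sum game between Eve and Adam that starts in $q_0$. In each round, Eve first makes any number of promises with values at most $B$, reaching some contract $q$. She then chooses a proposal. Adam chooses an option $u$, and the next round starts in $q_u$.

Player $j$ is *on time* in $(v,y,S)$ if $y_j=\infty$, or if $y_j\ge0$ and $v\in T_j$. Along a play, $y$ never increases and every promise lowers it. So there are finitely many promises, and both $S$ and the set of players on time stabilize. Eve wins if, in the limit:

- (W1) all members of $S$ are on time;
- (W2) if all followers are on time, then so is player 0.

This is a finite Büchi game. We use the following immediate observation. Suppose that the current contract has entry $y_j$, and let $\pi$ be the remaining play in the arena. If $j$ is on time in the limit, then $\mathsf{cost}_j(\pi)\le y_j$. The converse holds if $j$ receives no further promise.

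**Proposition 10.** *Eve wins the contract game iff the NCNS instance has a solution.*

*Proof.* Suppose that Eve has a winning strategy. Adam's choices are visible in the arena, so her proposals at $V_0$ define a strategy $\sigma$. Each play consistent with $\sigma$ corresponds to a unique play consistent with her strategy.

Let $\pi\in\mathsf{NE}(\sigma)$, and suppose that a follower $i$ is not on time in the limit. Then he has received a promise. Let $x$ be the last one, made at $\pi_{\le n}$, so that $\mathsf{cost}_i(\pi_{\ge n})>x$. If $i$ instead accepts all proposals from that round on, he stays in $S$ whatever the other followers do. By (W1), he then pays at most $x$ from $\pi_n$. Hence $\mathsf{Val}_i(\sigma|\pi_{\le n})\le x$, contradicting Lemma 6(b). So all followers are on time, and (W2) gives $\mathsf{cost}_0(\pi)\le c$.

Conversely, suppose that a solution exists. Eve maintains a strategy $\rho$ that fulfills the current contract, initially the solution. She plays each round as follows.

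1. While some follower $i$ has $y_i=\infty$ and $\mathsf{Val}_i(\rho)<\infty$, she replaces $\rho$ by a compression given by Lemma 9 and promises the new value $\mathsf{Val}_i(\rho)$ to $i$.
2. She promises $\mathsf{Val}_i(\rho)$ to each follower $i$ with $\mathsf{Val}_i(\rho)<y_i<\infty$. Now $y_i\le\mathsf{Val}_i(\rho)$ for all followers.
3. She proposes the canonical successor of $\rho$. When Adam chooses $u$, she replaces $\rho$ by $\rho_u$.

Lemma 8(a,c) preserves the invariant. Each iteration of step 1 makes exactly one more deadline finite. After the $j$-th iteration in the whole play, all finite deadlines are at most $B_{t-j+1}(\cdots B_t(0)\cdots)\le B$. Hence all her promises are legal.

Consider a round from which no promise is made and $S$ is constant. Let $(v,y,S)$ be its contract, $\rho$ its strategy, and $\pi$ the remaining play, which is consistent with $\rho$. Each $i\in S$ takes only canonical successors along $\pi$. By Lemma 6(a) and (C2), $\mathsf{cost}_i(\pi)\le\mathsf{Val}_i(\rho)\le y_i$. This gives (W1).

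Suppose that all followers are on time in the limit. Then $\mathsf{cost}_i(\pi_{\ge n})$ is at most the deadline of $i$ at $\pi_n$. By step 2, this deadline is at most $\mathsf{Val}_i(\rho|\pi_{\le n})$. So $\pi\in\mathsf{NE}(\rho)$ by Lemma 6(b), and (C1) gives $\mathsf{cost}_0(\pi)\le y_0$. This gives (W2). ∎

*Proof of the upper bounds in Theorem 4(b)–(d).* Büchi games are solvable in polynomial time and admit memoryless winning strategies. So we can decide NCNS, and compute a finite-memory solution, in time polynomial in the input size, $c$, $2^t$ and $(B+3)^t$. It remains to estimate $B$.

For $t=2$, we have $B_1(Y)=Y+8W|V|(Y+2)$ and $\ell_2=4|V|$. Thus $B\le(2W|V|)^{O(|V|)}$, and the algorithm runs in exponential time.

For $t\ge3$, let $K=100\cdot6^t\,|V|\,W(c+1)$. For $Y\ge K$ and $1\le k\le t$, direct estimates give
$$B_1(Y)\le g_2(Y)\le Y^{t+1}\le2^Y,\qquad (t+5)\,\ell_k(Y)+Y\le2^Y.$$
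Hence $B_2(Y)\le Y^{(t+1)^{\ell_2(Y)}}\le A_2^3(Y)$.

Let $k\ge3$, and suppose that $B_{k-1}\le A_{k-1}^3$ on $[K,\infty)$. Then $g_k\le A_{k-1}^5$ on this interval. For $Y\ge K$, we get
$$B_k(Y)\le A_{k-1}^{5\ell_k(Y)}(A_k(Y))=A_k(5\ell_k(Y)+Y)\le A_k(2^Y)\le A_k^3(Y).$$
It follows that $B\le A_{t-1}^{3t}(A_t(2^K))=A_t(2^K+3t)$.

The running time is therefore at most $A_t(2^K+3t+O(1))$, where $K$ is elementary in the input size. This gives membership in $\mathbf F_t$ for fixed $t$, and in $\mathbf F_\omega$ in general. ∎

### 5.5 Lower Bounds

Let $t\ge3$. A *gadget* is a terminal instance, entered at its initial vertex. It is *over* a set $P$ of followers if the other followers own no vertex and have zero weights. Any finite cost or value of a follower outside $P$ is then $0$. Below, "all costs" and "all values" refer to the $t$ followers.

We combine gadgets, sharing their sinks, in three ways. Unspecified weights are zero.

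- $e_i\cdot G$ starts with a forced edge to $G$, of weight 1 for follower $i$.
- $G\text{ or }H$ starts with a choice of player 0 between $G$ and $H$.
- $G\triangleright_pH$ starts with a choice of follower $p$ between $G$ and $H$. The edge to $H$ has weight 1 for $p$.

A strategy $\sigma$ in $G\triangleright_pH$ is a pair $(\sigma_G,\sigma_H)$. A play of $\mathsf{NE}(\sigma_G)$ or $\mathsf{NE}(\sigma_H)$ *survives* if it lies in $\mathsf{NE}(\sigma)$ once the first edge is prefixed. Otherwise it is *eliminated*. Every play of $\mathsf{NE}(\sigma)$ comes from a surviving play. Equation (1) and Lemma 6 give four rules.

- (R1) $\mathsf{Val}_p(\sigma)=\min(\mathsf{Val}_p(\sigma_G),1+\mathsf{Val}_p(\sigma_H))$, and $\mathsf{Val}_j(\sigma)=\max(\mathsf{Val}_j(\sigma_G),\mathsf{Val}_j(\sigma_H))$ for $j\ne p$.
- (R2) A play $\pi\in\mathsf{NE}(\sigma_H)$ is eliminated iff $\mathsf{Val}_p(\sigma_G)$ is finite and at most $\mathsf{cost}_p(\pi)$.
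- (R3) If some play of $\mathsf{NE}(\sigma_H)$ is eliminated, then $\mathsf{Val}_p(\sigma)=\mathsf{Val}_p(\sigma_G)$, so all plays of $\mathsf{NE}(\sigma_G)$ survive.
- (R4) If $\top$ is unreachable in $H$, then $\sigma$ is a solution iff $\sigma_G$ is a solution and all plays of $\mathsf{NE}(\sigma_H)$ are eliminated.

The last rule uses (R3) and $\mathsf{NE}(\sigma_H)\ne\emptyset$.

**Computing $A_k$ and Its Inverse.**

**Lemma 11.** *Let $P$ be a set of $k+1\ge2$ followers, and let $i,a\in P$ be distinct. There is a gadget $U_k(i,a)$ over $P$, with $O(2^k)$ vertices and $\top$ unreachable, such that:*

- *(U1) every strategy $\sigma$ has a play $\pi\in\mathsf{NE}(\sigma)$ with $A_k(\mathsf{cost}_i(\pi))\le\mathsf{Val}_a(\sigma)$;*
- *(U2) for every $m\in\mathbb N$, some strategy $\sigma$ has all values at most $A_k(m)$, and $\mathsf{cost}_i\ge m$ on $\mathsf{NE}(\sigma)$.*

*Proof.* The gadget $U_1(i,a)$ is a vertex of player 0 with an edge to $\bot$ and a loop of weight 1 for $i$ and 2 for $a$. Both properties are clear.

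For $U_{k+1}(i,a)$, pick $b\in P\setminus\{i,a\}$ and take the gadgets $U_k$ over $P\setminus\{i\}$. Define a cyclic arena with entry points $L_a,L_b$ by
$$L_a=(e_a\cdot e_b\cdot\bot)\ \text{ or }\ \big((e_i\cdot L_b)\triangleright_bU_k(b,a)\big),$$
$$L_b=(e_a\cdot e_b\cdot\bot)\ \text{ or }\ \big((e_i\cdot L_a)\triangleright_aU_k(a,b)\big).$$
Let $U_{k+1}(i,a)=L_a$. We prove each property simultaneously with its mirror image for $L_b$, in which $a$ and $b$ are exchanged.

From either entry point, the value of $a$ is at least 1. Indeed, if $b$ never moves into $U_k(b,a)$, every play either reaches no sink or uses an edge of weight 1 for $a$. Symmetrically, the value of $b$ is at least 1.

(U1) If $z=\mathsf{Val}_a(\sigma)$ is infinite, any play of $\mathsf{NE}(\sigma)$ works. Otherwise we use induction on $z$. Since $A_{k+1}(0)=1\le z$, any play of $\mathsf{NE}(\sigma)$ with $\mathsf{cost}_i=0$ works. This covers the case where $\sigma$ takes the first alternative.

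In the other case, $\sigma$ consists of $\sigma'$ in $L_b$ and $\sigma''$ in $U_k(b,a)$. By (U1) for $U_k$ and (R1), some $\pi''\in\mathsf{NE}(\sigma'')$ has $A_k(\mathsf{cost}_b(\pi''))\le z$. It reaches a sink, so $\mathsf{cost}_i(\pi'')=0$, and we are done if it survives.

If it is eliminated, (R2) gives $A_k(\mathsf{Val}_b(\sigma'))\le z$. As $\mathsf{Val}_b(\sigma')\ge1$, this implies $\mathsf{Val}_b(\sigma')<z$. By induction, some $\pi'\in\mathsf{NE}(\sigma')$ has $A_{k+1}(\mathsf{cost}_i(\pi'))\le\mathsf{Val}_b(\sigma')$. Its extension by the edge $e_i$ survives by (R3), and
$$A_{k+1}(1+\mathsf{cost}_i(\pi'))\le A_k(\mathsf{Val}_b(\sigma'))\le z.$$

(U2) For $m=0$, take the first alternative. For $m+1$, put $x=A_{k+1}(m)$ and take the second alternative. Use the strategy for $m$ in $L_b$ and the strategy for $x$ in $U_k(b,a)$. By (R2), all equilibrium outcomes of the latter are eliminated. The remaining ones have $\mathsf{cost}_i\ge m+1$. By (R1), all values are at most $\max(x+1,A_k(x))=A_{k+1}(m+1)$. ∎

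**Lemma 12.** *Let $P$ be a set of $k+1\ge2$ followers, and let $a,o\in P$ be distinct. There is a gadget $D_k(a,o)$ over $P$, with $O(2^k)$ vertices and $\top$ unreachable, such that:*

- *(D1) every strategy $\sigma$ has a play in $\mathsf{NE}(\sigma)$ with all costs at most $A_k(\mathsf{Val}_o(\sigma))$;*
- *(D2) for every $m\in\mathbb N$, some strategy $\sigma$ has $\mathsf{Val}_o(\sigma)\le m$, all values at most $A_k(m)$, and $\mathsf{cost}_a\ge A_k(m)$ on $\mathsf{NE}(\sigma)$.*

*Proof.* For $k=1$, take $D_1(a,o)=U_1(o,a)$. For $k+1$, pick $b\in P\setminus\{a,o\}$ and take the gadgets $D_k$ over $P\setminus\{o\}$. Let $D_{k+1}(a,o)=M_a$, where
$$M_a=(e_a\cdot\bot)\ \text{ or }\ \big(D_k(a,b)\triangleright_b(e_o\cdot M_b)\big),$$
$$M_b=(e_b\cdot\bot)\ \text{ or }\ \big(D_k(b,a)\triangleright_a(e_o\cdot M_a)\big).$$
Again we treat both entry points simultaneously.

(D1) We may assume that $z=\mathsf{Val}_o(\sigma)$ is finite, and we use induction on $z$. With the first alternative, all costs are at most $1\le A_{k+1}(z)$.

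Otherwise $\sigma$ consists of $\sigma''$ in $D_k(a,b)$ and $\sigma'$ in $M_b$, with $\mathsf{Val}_o(\sigma')\le z-1$. By induction, some play of $\mathsf{NE}(\sigma')$ has all costs at most $x=A_{k+1}(z-1)$. If its extension by $e_o$ survives, we obtain a play of $\mathsf{NE}(\sigma)$ with all costs at most $x+1\le A_k(x)=A_{k+1}(z)$.

If it is eliminated, then $\mathsf{Val}_b(\sigma'')\le x$ by (R2). By (D1) for $D_k$, some play of $\mathsf{NE}(\sigma'')$ has all costs at most $A_k(x)$. This play survives by (R3).

(D2) For $m=0$, take the first alternative. For $m+1$, put $x=A_{k+1}(m)$ and take the second alternative. Use the strategy for $x$ in $D_k(a,b)$ and the strategy for $m$ in $M_b$. By (R2), all equilibrium outcomes through $M_b$ are eliminated. The remaining ones have $\mathsf{cost}_a\ge A_k(x)=A_{k+1}(m+1)$. The value of $o$ in $D_k(a,b)$ is finite, hence $0$. So (R1) gives $\mathsf{Val}_o\le m+1$, and all values are at most $A_k(x)$. ∎

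We now use all $t$ followers and unroll one more level of iteration. With $b$ any follower other than $a$, define
$$\mathit{Gen}_0(a)=e_a\cdot\top,\qquad \mathit{Gen}_{n+1}(a)=\mathit{Gen}_n(b)\triangleright_bU_{t-1}(b,a),$$
$$\mathit{Test}_0(a)=e_a\cdot\bot,\qquad \mathit{Test}_{n+1}(a)=D_{t-1}(a,b)\triangleright_b\mathit{Test}_n(b).$$

**Lemma 13.** *Let $N=A_t(n)$.*

- *(a) In $\mathit{Gen}_n(a)$, every solution has $\mathsf{Val}_a\ge N$. Some solution has all values at most $N$.*
- *(b) In $\mathit{Test}_n(a)$, every strategy $\sigma$ has a play in $\mathsf{NE}(\sigma)$ with all costs at most $N$. Some strategy $\sigma$ has all values at most $N$, and $\mathsf{cost}_a\ge N$ on $\mathsf{NE}(\sigma)$.*

*Proof.* The case $n=0$ is clear. Assume the lemma for $n$, and recall that $A_t(n+1)=A_{t-1}(N)$.

(a) By (R4), a solution restricts to a solution of $\mathit{Gen}_n(b)$, which has $\mathsf{Val}_b\ge N$. By (R4) and (R2), all equilibrium outcomes in $U_{t-1}(b,a)$ then have $\mathsf{cost}_b\ge N$. So (U1) and (R1) give $\mathsf{Val}_a\ge A_{t-1}(N)$. For the second claim, combine the solution for $n$ with (U2) for $m=N$.

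(b) Take an equilibrium outcome in $\mathit{Test}_n(b)$ with all costs at most $N$. If it survives, the resulting costs are at most $N+1\le A_{t-1}(N)$. Otherwise $\mathsf{Val}_b\le N$ in $D_{t-1}(a,b)$, and (D1) and (R3) give the required play. For the second claim, combine (D2) for $m=N$ with the strategy for $n$, and apply (R1) and (R2). ∎

**Simulating a Turing Machine.** Let $M$ be a deterministic Turing machine with one two-way infinite tape, started on the blank tape with its head on cell 0. We assume that its first step does not move the head. We also assume that, on acceptance, it returns to cell 0 and idles there with a fixed state and symbol.

Let $\Gamma$ be the set of cell contents, each a tape symbol possibly paired with a state. Write $\square$, $\alpha_{\rm init}$ and $\alpha_{\rm acc}$ for the blank, initial and accepting contents. Number the configurations from time 1.

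Let $\Delta$ be the set of pairs $(x,y)\in\mathbb N^2\setminus\{(0,0)\}$ with $x+y$ even. For $(x,y)\in\Delta$, let $\gamma(x,y)$ be the content of cell $(x-y)/2$ at time $(x+y)/2$. With $\delta:\Gamma^3\to\Gamma$ the local update rule of $M$, we have
$$
\gamma(x,y)=\begin{cases}\alpha_{\rm init}&\text{if }(x,y)=(1,1),\\ \square&\text{if }\min(x,y)\le1\text{ and }(x,y)\ne(1,1),\\ \delta\big(\gamma(x-2,y),\gamma(x-1,y-1),\gamma(x,y-2)\big)&\text{if }x,y\ge2.\end{cases}\tag{2}
$$
The second case holds because the head has not yet reached the cell concerned.

We build a gadget $C$. We specify the weights $(w_1,w_2)$ and set $w_3=(w_1+w_2)/2$ on each edge. Every $\alpha\in\Gamma$ is a vertex of player 0 with a zero-weight loop, and the initial vertex is $\alpha_{\rm acc}$. Player 0 has the following further moves.

- From $\alpha$, he may choose a triple in $\delta^{-1}(\alpha)$. Follower 3 then moves to its first, second or third component, with weight $(2,0)$, $(1,1)$ or $(0,2)$ respectively.
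- From $\alpha_{\rm init}$, he may exit to $\bot$ with weight $(1,1)$.
- From $\square$, he may exit to $\bot$ with any total weight $(\varepsilon,\varepsilon+2j)$ or $(\varepsilon+2j,\varepsilon)$, where $\varepsilon\in\{0,1\}$ and $j\ge1$. This uses four auxiliary vertices of player 0, each with a loop of weight $(0,2)$ or $(2,0)$.

**Lemma 14.** *Let $(x,y)\in\Delta$. From $\alpha$, player 0 can force a visit to $\bot$ with $(w_1,w_2)$-weight exactly $(x,y)$ iff $\gamma(x,y)=\alpha$.*

*Proof.* We use induction on $x+y$. The zero-weight loops are of no use to player 0. If $\min(x,y)\le1$, choosing a triple loses, since follower 3 can add 2 to a coordinate that must stay at most 1. The exits match the first two cases of (2). If $x,y\ge2$, no exit has the right weight. By induction, a triple wins iff it equals $(\gamma(x-2,y),\gamma(x-1,y-1),\gamma(x,y-2))$. This triple is available iff $\alpha=\gamma(x,y)$. ∎

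*Proof of the lower bounds in Theorem 4(c),(d).* Given $M$ and $n$ in unary, put $N=A_t(n)$. Deciding whether $\gamma(N,N)=\alpha_{\rm acc}$, that is, whether $M$ has accepted by time $N$, is $\mathbf F_t$-hard. This follows from the definition of $\mathbf F_t$, by building the input word into $M$ and choosing $n$ large enough. Likewise, the question is $\mathbf F_\omega$-hard when $t$ is part of the input. We reduce it to NCNS on the gadget
$$\Big(\big(\mathit{Gen}_n(3)\triangleright_3C\big)\triangleright_1\mathit{Test}_n(1)\Big)\triangleright_2\mathit{Test}_n(2).$$
This gadget is computable in time polynomial in $|M|$, $n$ and $2^t$. Subdividing edges brings all weights into $\{0,1\}$.

Suppose that $\sigma$ is a solution, and let $\sigma_C$ be its part in $C$. Apply (R4) to the two outer operators. By (R2) and Lemma 13(b), the left operand of $\triangleright_2$ has $\mathsf{Val}_2\le N$, and the left operand of $\triangleright_1$ has $\mathsf{Val}_1\le N$. By (R1), both $\mathsf{Val}_1(\sigma_C)$ and $\mathsf{Val}_2(\sigma_C)$ are at most $N$. Followers 1 and 2 own no vertex of $C$. So every play consistent with $\sigma_C$ has $\mathsf{cost}_1\le N$ and $\mathsf{cost}_2\le N$.

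Now apply (R4) to $\triangleright_3$. By (R2) and Lemma 13(a), all plays of $\mathsf{NE}(\sigma_C)$ have $\mathsf{cost}_3\ge N$. Follower 3 is the only follower who moves in $C$, so these plays minimize his cost. Hence every play consistent with $\sigma_C$ has $\mathsf{cost}_3\ge N$.

Since $2w_3=w_1+w_2$ in $C$, every such play reaches $\bot$ with weight exactly $(N,N)$. Lemma 14 gives $\gamma(N,N)=\alpha_{\rm acc}$.

Conversely, suppose that $\gamma(N,N)=\alpha_{\rm acc}$. Use the strategy of Lemma 14 in $C$, so that followers 1, 2 and 3 pay exactly $N$ on all its plays. In the other three parts, use the strategies provided by Lemma 13. All values in all parts are at most $N$, and (R1) preserves this bound. By (R2), all equilibrium outcomes of $C$, $\mathit{Test}_n(1)$ and $\mathit{Test}_n(2)$ are eliminated. By (R4), the combined strategy is a solution. ∎

## 6 Conclusion

The two models of rationality behave very differently in non-cooperative synthesis for quantitative reachability. With Nash equilibria the problem is decidable, and its complexity is now known for every number of followers. With Pareto-optimality, three objectives suffice for undecidability.

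Some questions remain. (1) For $t=1$, NCPS coincides with NCNS and is NP-complete, so only its case $t=2$ is open. (2) Our lower bounds use different weight functions for different followers, and NCNS may be easier with a common one. (3) It would be interesting to know whether Lemma 9 has an analogue for subgame perfect equilibria.

## A One-Player Environments

Let $t=1$. Then $\mathsf{NE}(\sigma)$ consists of the plays consistent with $\sigma$ that minimize $\mathsf{cost}_1$, and the minimum is $\mathsf{Val}_1(\sigma)$. We use the known fact that zero-sum shortest-path games with nonnegative weights are solvable in polynomial time, and that the minimizer has a memoryless strategy that is optimal from every vertex [4, 14].

A strategy *secures* $(x,y)\in\mathbb Z^2$ if every consistent play has either $\mathsf{cost}_1>x$, or $\mathsf{cost}_1=x$ and $\mathsf{cost}_0\le y$. It then also secures every $(x',y')$ with $x'\le x$ and $y'\ge y$.

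**Lemma 15.** *There is a memoryless strategy $\mu$ that, from each vertex $v$, secures every pair secured by some strategy from $v$.*

*Proof.* Let $\alpha(v)$ be the maximum of $\mathsf{Val}_1(\sigma)$ over strategies from $v$. It is attained, since either player 0 can avoid $T_1$ or the values are bounded by $|V|W$. If $\alpha(v)<\infty$, let $\beta(v)$ be the minimum of $\sup_{\pi\in\mathsf{NE}(\sigma)}\mathsf{cost}_0(\pi)$ over the strategies that attain $\alpha(v)$. Fix a strategy $\sigma^v$ attaining $\alpha(v)$, and also $\beta(v)$ when it is defined.

For $v\in V_0\setminus T_1$, put $\mu(v)=\sigma^v(v)$. On $T_1$, we have $\alpha=0$, and $\beta$ is the value of the zero-sum shortest-path game of player 0. There, let $\mu$ be memoryless and optimal for that game.

Let $v\notin T_1$, and let $u$ be allowed by $\mu$, hence by $\sigma^v$. Then
$$\alpha(v)\le w_1(v,u)+\mathsf{Val}_1(\sigma^v_u)\le w_1(v,u)+\alpha(u).$$
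If the two ends are finite and equal, then $\sigma^v_u$ attains $\alpha(u)$ and $v\cdot\mathsf{NE}(\sigma^v_u)\subseteq\mathsf{NE}(\sigma^v)$. In that case, $w_0(v,u)+\beta(u)\le\beta(v)$.

Sum these inequalities up to the first visit to $T_1$, if there is one. Every play from $v$ consistent with $\mu$ then has $\mathsf{cost}_1\ge\alpha(v)$. It also has $\mathsf{cost}_0\le\beta(v)$ if $\mathsf{cost}_1=\alpha(v)<\infty$.

Finally, if some strategy from $v$ secures $(x,y)$, then either $\alpha(v)>x$, or $\alpha(v)=x$ and $\beta(v)\le y$. In both cases, $\mu$ secures $(x,y)$. ∎

*Proof of Theorem 4(a).* First test in polynomial time whether player 0 can ensure $\mathsf{cost}_0\le c$ on all plays, and accept if so. Otherwise every solution has a finite value $\mathsf{Val}_1$.

Call a history $h$ from $v_0$ to $T_0\cap T_1$ a *witness* if $w_0(h)\le c$ and the following holds. Whenever $g$ is a proper prefix of $h$ ending in $V_1$, and $gu$ is a history that is not a prefix of $h$, the strategy $\mu$ secures from $u$ the pair
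$$\big(w_1(h)-w_1(gu),\ c-w_0(gu)\big).$$

If $\sigma$ is a solution, any play of $\mathsf{NE}(\sigma)$ has a prefix $h$ ending in $T_0\cap T_1$. Each $\sigma|gu$ secures the displayed pair, so $h$ is a witness by Lemma 15. Deleting a cycle from a witness leaves a witness: for each remaining deviation, the first component of the pair cannot increase and the second cannot decrease. So there is a witness without repeated vertices.

Conversely, given a witness $h$, let player 0 follow $h$ and switch to $\mu$ when the play leaves or completes $h$. This strategy secures $(w_1(h),c)$, and the plays extending $h$ have $\mathsf{cost}_1=w_1(h)$. Hence it is a solution.

The algorithm therefore guesses a simple path from $v_0$ to $T_0\cap T_1$ and a memoryless strategy, and checks that the combined strategy is a solution. To do so, it builds the polynomial-size graph of the plays consistent with that strategy, and computes the $w_1$-distance $d$ to $T_1$. It keeps the edges $(v,u)$ with $d(v)=w_1(v,u)+d(u)<\infty$, and restricts the result to its reachable part.

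The equilibrium outcomes are the plays of this subgraph that visit $T_1$, and every finite path from the initial vertex extends to one. So the strategy is a solution iff no such path has $w_0$-weight above $c$ and no cycle of the subgraph lies in $T_1\setminus T_0$. Both conditions can be checked in polynomial time, the first by excluding cycles of positive weight and then computing longest paths.

For hardness, we adapt the reduction from Partition used for cooperative synthesis in [6]. Take natural numbers with sum $2H$. Let $T_0=\{\top\}$, $T_1=\{\top,\bot\}$ and $c=H$. The follower either moves to $\bot$ at cost $H+1$, or enters a chain that ends in $\top$. In the chain, player 0 charges each number either to himself or to the follower. A strategy is a solution iff both players are charged at most $H$, that is, iff it splits the numbers evenly. ∎

**Remark 16.** In [6, Appendix F.1], the case $t=1$ is claimed to be PSPACE-hard by a reduction from subset-sum games. In that reduction, the follower either takes an exit of cost $T+1$ that is losing for the system, or picks $2n$ numbers alternately with the system. If their sum is $s$, the follower pays $s$ and the system pays $2nT-s$. The threshold is $(2n-1)T$.

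A solution must make the *smallest* achievable sum equal to $T$, but it need not make all sums equal to $T$. For example, the formula
$$\forall P_1\in\{1,2\}\ \exists P_2\in\{1,2\}:\ P_1+P_2=2$$
is false. Yet if the system always picks $P_2=1$, the follower's unique best response is $P_1=1$, and the system meets its threshold 2. The reduction thus maps a negative instance to a positive one. The EXPTIME-hardness proof of [6] for two followers does not depend on it.
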